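# Extension and classification of the integrable equations related to the affine Lie algebras $A_r^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enlarge the family of mKdV-type equations related to $A_r^{(1)}$ by attaching vector fields of arbitrary dimension to non-adjacent nodes of the affine Dynkin diagram. The Hamiltonians are given in closed form for all $r\ge3$. We then prove that the enlarged family is complete: apart from one series of Kaup–Boussinesq type, it contains every irreducible nonlinear real Hamiltonian system of quadratic derivative Schrödinger type that has a dispersive Hamiltonian symmetry of mKdV type. The number of fields is arbitrary, and no assumption is made on the spectrum of the dispersion matrices.

## 1. Introduction

The reduction group of Mikhailov [1] and the construction of Drinfeld and Sokolov [2] associate a hierarchy of soliton equations with each affine Lie algebra. For $A_r^{(1)}$ one obtains the modified Lax equations of Kupershmidt and Wilson [3]. The second member of this hierarchy is a system of derivative nonlinear Schrödinger (DNLS) equations [4]. Gerdjikov, Mladenov, Stefanov and Varbev [5] derived the third member, a system of $r$ equations of mKdV type, for every $r$. Later papers treat further algebras and the spectral theory [6, 7].

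The DNLS system has the Hamiltonian form
$$u_t=(\Theta u_x+u\circ u)_x, \tag{1}$$
where $\Theta$ is a skew-symmetric matrix and $\circ$ is a commutative product. The mKdV system is generated by a conserved integral of (1) of weight four. We determine all real systems (1) which have such an integral. The answer is strictly larger than the family of [5], and every system in it has infinitely many conservation laws.

Existing classifications restrict either the number of fields or the dispersion. Two-component systems are treated in [8, 9] for order two, in [10] for odd orders and in [11] for order four. Systems with one scalar and one vector unknown are listed in [12]. The results of Svinolupov and Sokolov, surveyed in [13], allow any number of fields, with leading coefficients $1$ or $\pm1$. These works do not cover the equations of [5] for general $r$, whose DNLS dispersions are $\cot(\pi j/(r+1))$. In our theorem these numbers are part of the conclusion.

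Two ideas come from earlier work. Replacing one field of a Miura transformation by an arbitrary Virasoro current is a known way to realize $W$-algebras [14, 15], and it underlies our construction. Testing conservation laws on interacting plane waves goes back to Zakharov and Schulman [16] and to the symbolic method used in [9, 10]. Our contribution is the explicit form of the extended equations and, above all, the proof that there are no others.

Section 2 contains the algebraic form of the commutativity condition. In Section 3 we derive the equations and state the classification theorem. Its proof occupies Sections 4–6. Section 7 gives examples, and Section 8 discusses the scope of the result.

## 2. Preliminaries

### 2.1. The class of equations

Let $u(x)$ take values in a finite-dimensional real Euclidean space $V$. Functionals are integrals of differential polynomials, taken modulo total derivatives, with the bracket
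$$\{F,G\}=\int\Big\langle\frac{\delta F}{\delta u},\partial_x\frac{\delta G}{\delta u}\Big\rangle dx .$$
We give $u$ and $\partial_x$ weight one. The general functionals of weights three and four are
$$H=\int\Big(\tfrac12\langle u,\Theta u_x\rangle+\tfrac13\langle u,u\circ u\rangle\Big)dx,\qquad G=\tfrac12\int\langle u_x,Su_x\rangle\,dx+G_3+G_4 .$$
Here $C(a,b,c)=\langle a\circ b,c\rangle$ is totally symmetric, $S$ is symmetric, and $G_n$ has degree $n$ in $u$. The flow of $H$ is (1), and the flow of $G$ is $u_{t'}=-Su_{xxx}+\cdots$. We write $m_ab=a\circ b$.

An *ideal* is a $\Theta$-invariant subspace $U$ with $U\circ V\subset U$. Its orthogonal complement is also an ideal, and (1) then decouples. The system is *irreducible* if $0$ and $V$ are the only ideals, and *nonlinear* if $\circ\ne0$. Two systems are *equivalent* if they differ by an isometry and by nonzero constant factors in $\Theta$ and $\circ$. These factors amount to rescaling $u$ and $t$.

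### 2.2. The commutativity condition

Assume $\{H,G\}=0$. Extend all forms multilinearly to $V\otimes\mathbb C$ and put $T=i\Theta$. The quadratic terms give $[T,S]=0$.

A pair $\lambda=(\tau,s)$ of joint eigenvalues of $T$ and $S$ is called a *label*, and $V_\lambda$ is its eigenspace. The conjugate space has the label $\bar\lambda=(-\tau,s)$. Vectors below are joint eigenvectors unless stated otherwise. A label is *active* if $\tau s\neq0$. We put $\mathcal O=V_{(0,0)}$.

The symbol of a functional of degree $n$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in its density at $u=\sum\epsilon_ja_je^{ik_jx}$, where $\sum k_j=0$. Let $2D$ and $4R$ be the symbols of $G_3$ and $G_4$. Thus $D$ is linear in $k$, and $R$ is a constant symmetric form. Put $\Omega=\sum\tau_jk_j^2$. The terms of degrees three and four in $\{H,G\}=0$ give
$$\Omega D=\Big(\sum s_jk_j^3\Big)C, \tag{2}$$
$$\Omega R=F_X+F_Y+F_Z. \tag{3}$$
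In (3), $X=k_1+k_2$, $Y=k_1+k_3$, $Z=k_1+k_4$, and
$$F_X=X\sum_e\big[D(a_1,a_2,e)\,C(\bar e,a_3,a_4)-C(a_1,a_2,e)\,D(\bar e,a_3,a_4)\big].$$
The *intermediate* vector $e$ runs over an orthonormal eigenbasis and has wave number $-X$. The terms $F_Y,F_Z$ arise by exchanging the index $2$ with $3$ or $4$.

The terms of degree five say that
$$\Sigma_i=\sum_{j\ne i}R(a_i\circ a_j,\text{ the other three vectors})\quad\text{does not depend on }i. \tag{4}$$

Let $P_X=\langle a_1\circ a_2,a_3\circ a_4\rangle$, and define $P_Y,P_Z$ similarly. We shall often use two consequences of (3).

**(R1)** If $\tau_1+\tau_2\ne0$, then $X$ does not divide $\Omega$. If also $F_Y=F_Z=0$, then $R=0$ and $F_X=0$.

**(R2)** Suppose that $D=\alpha(\sum\tau_jk_j)C$, with the same $\alpha\neq0$, in all contributing terms. Then $F_X=\alpha P_XX(\tau_1k_1+\tau_2k_2-\tau_3k_3-\tau_4k_4)$. Evaluation at $k=(1,-1,0,0)$ and its permutations gives
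$$(\tau_1+\tau_2)(R-\alpha P_Y-\alpha P_Z)=0 \tag{5}$$
and the permuted relations. In particular, $P_Y=P_Z$ if $\tau_1+\tau_3$ and $\tau_1+\tau_4$ are nonzero. Likewise $P_X=P_Y$ if $\tau_1+\tau_2$ and $\tau_1+\tau_3$ are nonzero.

### 2.3. Coupled triples

A triple of labels is *coupled* if $C$ does not vanish on it, and *null* if all its $s_j$ vanish. By (2), $D$ vanishes on uncoupled and on null triples, except possibly when all three $\tau_j$ are zero.

**Lemma 1.** *The labels of a coupled triple that is not null lie on the parabola*
$$s=\alpha\big(\tau^2-\tfrac13\sigma\big),\qquad \sigma=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1,$$
*for a unique $\alpha\ne0$. The $\tau_j$ are not all equal, and $D=\alpha(\sum\tau_jk_j)C$.*

*Proof.* If all $\tau_j$ vanish, (2) shows that the triple is null. Otherwise $\sum s_jk_j^3=\Omega\sum l_jk_j$ for some $l_j$. Setting one $k_j$ to zero gives $s_i-s_j=(l_i-l_j)(\tau_i+\tau_j)$. The cyclic sum shows that $(1,1,1)$, $(\tau_j)$ and $(l_j)$ are linearly dependent. If the $\tau_j$ are not all equal, we may take $l_j=\alpha\tau_j$. The claim then follows from the identity
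$$\Omega\sum\tau_jk_j=\sum\big(\tau_j^2-\tfrac13\sigma\big)k_j^3 .$$
In particular, a coupled triple $((\tau,s),(-\tau,s'),\mu)$ with $\tau\ne0$ has
$$s'=s,\qquad\sigma=-\tau^2,\qquad s_\mu=s\,(3\tau_\mu^2+\tau^2)/(4\tau^2). \tag{6}$$

Now let all $\tau_j=\tau\ne0$. Then $l_j=s_j/2\tau$, and evaluation at the cube roots of unity gives $\sum s_j=0$. Suppose that two vectors $a,b$ of the triple have $s_a\ne s_b$. For $(a,b,\bar a,\bar b)$ we have $F_Y=F_Z=0$ by (6). At $k=(1,0,0,-1)$, equation (3) reads $0=|a\circ b|^2(s_a-s_b)/2\tau$. Hence all $s_j$ of a coupled triple are equal, and so they vanish. ∎

We call this curve *the parabola of the triple*. The following facts are immediate.

**(P1)** Two labels with different $\tau^2$ lie on at most one parabola.

**(P2)** $(\tau_1+\tau_2)(\tau_1+\tau_3)=\tau_1^2+\sigma$. For $\sigma>0$ and $\tau_j=\sqrt\sigma\cot\theta_j$, this means $\theta_1+\theta_2+\theta_3\equiv0\pmod\pi$.

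**(P3)** A non-null coupled triple containing $(0,0)$ has $\sigma=0$. It consists of one active label and two labels $(0,0)$. We call it *degenerate*, and we call all other non-null coupled triples *proper*. A proper triple has at most one label with $\tau=0$ and at most one with $s=0$. Hence it has an active label.

## 3. Lax representations and integrable equations

### 3.1. The equations

Let $N=r+1\ge4$, $\omega=e^{2\pi i/N}$ and $\theta_j=\pi j/N$. On the space of $u\in\mathbb R^N$ with $\sum u_l=0$, with indices taken modulo $N$, define $\Theta$ by
$$(\Theta u)_{l+1}-(\Theta u)_l=u_l+u_{l+1}.$$
The vectors $\varepsilon_j=(\omega^{lj})_l$, $1\le j\le N-1$, satisfy $T\varepsilon_j=\cot\theta_j\,\varepsilon_j$.

Choose a set $I\subset\mathbb Z_N$ with no two consecutive elements, and a field $n_l\in\mathbb R^{d_l}$ for each $l\in I$. Put $w_l=|n_l|^2$ for $l\in I$, $w_l=0$ otherwise, and $v=\Theta u$. **Family A** is given by
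$$H=\int\sum_l\Big(\tfrac12u_lv_{l,x}+\tfrac13u_l^3+\tfrac12(u_l+u_{l+1})w_l\Big)dx, \tag{7}$$
$$\begin{aligned}G=\int\Big\{&\sum_l\Big(\tfrac12v_{l,x}^2-\tfrac16u_{l,x}^2+u_l^2v_{l,x}+\tfrac13u_l^4\Big)-\frac1{2N}\Big(\sum_l(u_l^2+w_l)\Big)^2\\&+\sum_lw_l\Big(\tfrac12(v_l+v_{l+1})_x+\tfrac16(u_{l+1}-u_l)_x+\tfrac23(u_l^2+u_lu_{l+1}+u_{l+1}^2)+\tfrac16w_l\Big)\Big\}dx.\end{aligned} \tag{8}$$
For $I=\emptyset$, the coordinates along the $\varepsilon_j$ satisfy the DNLS and mKdV equations of [4, 5], up to constant rescalings.

**Family B** has the fields $\psi,\phi\in\mathbb R$ and $n\in\mathbb R^d$, $d\ge0$. With $\kappa=\psi^2+\phi^2+|n|^2+\phi_x$, it is given by
$$H=\int\psi\kappa\,dx,\qquad G=\int\big(\tfrac12\kappa^2+2\psi^2\kappa+\tfrac12\psi_x^2\big)dx. \tag{9}$$

**Theorem 1.** *In both families $\{H,G\}=0$, and the flow of $H$ has infinitely many polynomial conserved integrals.*

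**Theorem 2.** *An irreducible nonlinear system (1) has a conserved integral of weight four with $S\ne0$ if and only if it is equivalent to a member of family A or B. All its conserved integrals of weight four are then multiples of (8) or (9).*

In particular, if $\dim V\ge3$ and $\ker\Theta\cap\ker S=0$, the system is exactly the one related to $A_r^{(1)}$ with $r=\dim V$.

### 3.2. Derivation of the equations

We prove Theorem 1. For family A, shift the indices so that $N\notin I$. In the product $(\partial+u_1)\cdots(\partial+u_N)$ replace each pair of factors with $l\in I$ by
$$(\partial+u_l)(\partial+u_{l+1})-\tfrac12w_l=\big(\partial+\tfrac12(u_l+u_{l+1})\big)^2-\tfrac12\kappa_l .$$
Here $\kappa_l=\phi_l^2+\sqrt2\phi_{l,x}+w_l$ and $\phi_l=(u_l-u_{l+1})/\sqrt2$. This gives the Lax operator $L=\partial^N+U_2\partial^{N-2}+U_3\partial^{N-3}+\cdots$.

For $w=0$, the functionals $\int\operatorname{res}L^{m/N}dx$ are in involution, and they are nonzero when $N\nmid m$ [2, 3]. The coefficients of $L$ depend only on the $\kappa_l$ and on the components of $u$ orthogonal to the $\phi_l$. The field $\kappa_l$ commutes with all the other fields in this list, and its own Hamiltonian operator is
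$$(2\phi_l+\sqrt2\partial)\partial(2\phi_l-\sqrt2\partial)+4w_l\partial+2w_{l,x}=-2\partial^3+4\kappa_l\partial+2\kappa_{l,x}.$$
These brackets have the same form with and without $w$. The substitution $\kappa=\phi^2+\sqrt2\phi_x$ is injective on functionals, since $2\phi-\sqrt2\partial$ annihilates no nonzero differential polynomial. Therefore the involutivity persists for all $w$.

By homogeneity and the case of constant coefficients, the functionals with $m=2,3$ are proportional to
$$H=\int U_3\,dx,\qquad G=-\frac43\int\Big(U_4-\frac{N-3}{2N}U_2^2\Big)dx.$$
Expanding $U_3$ gives (7), because $\frac12\int\langle u,v_x\rangle dx=-\int\sum_{i<j}u_iu_{j,x}dx$. Newton's identities give the terms of (8) without derivatives.

For $w=0$, the remaining terms of (8) follow from Lemma 1. The triples $(\varepsilon_1,\varepsilon_j,\bar\varepsilon_{j+1})$ have $\sigma=1$, and $\cot^2\theta_1\ne\frac13$. Hence $S=\alpha(T^2-\frac13)$ and $G_3=\alpha\int\sum u_l^2v_{l,x}dx$ with a single $\alpha$. Relation (5) for $(\varepsilon_1,\varepsilon_1,\varepsilon_1,\bar\varepsilon_3)$ gives $R=2\alpha N$, while $G_4$ gives $R=2N$. Thus $\alpha=1$.

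For the terms linear in $w_l$ we may take $l=1$, since cyclic permutations of the factors preserve the functionals. The term of $L$ linear in $w_1$ is $-\frac12w_1(\partial+u_3)\cdots(\partial+u_N)$. Its contribution to $G$ is
$$\tfrac23\int w_1\Big(u_1^2+u_1u_2+u_2^2+(2u_1+u_2)_x+\tfrac3NU_2|_{w=0}\Big)dx .$$
Substituting $U_2|_{w=0}=-\frac12|u|^2+\frac N2(v_1-u_1)_x$ completes (8).

In family B the equations are
$$\psi_t=(\kappa+2\psi^2)_x,\qquad\phi_t=(2\psi\phi-\psi_x)_x,\qquad n_t=(2\psi n)_x .$$
They imply $\kappa_t=(4\psi\kappa-\psi_{xx})_x$. So $(\psi,\kappa)$ solves the Kaup–Boussinesq system, which has infinitely many polynomial conserved integrals [17]. That system can be written as $\psi_t=\partial_x\,\delta G/\delta\kappa$, $\kappa_t=\partial_x\,\delta G/\delta\psi$, so $G$ is conserved. ∎

## 4. The dispersion law

We turn to Theorem 2. The aim of this section is to show that triples with different parabolas do not interact.

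For an active label $\lambda=(\tau,s)$ put $E=V_\lambda$ and $\eta=s/\tau$. Let $\rho(h)$ be the compression of $m_h$ to $E$, so that $\rho(h)^*=\rho(\bar h)$. Let $p_0$ be the parabola through $\lambda$ with $\sigma=-\tau^2$.

**Lemma 2.** *If $\rho(h)\neq0$, then $\tau_h\in\{0,\tau,-\tau\}$.*

*Proof.* Suppose that a label $\mu=(\tau',s')$ violates this. If such labels exist with $|\tau'|>|\tau|$, choose the smallest such $|\tau'|$. By (6), $\mu$ lies on $p_0$, whose leading coefficient we denote by $\alpha$. By (P1) and (P2), $V_\mu\circ E\subset E$.

Apply (3) to $(a,\bar a',h,h')$ with $a,a'\in E$ and $h,h'\in V_\mu$. An intermediate label $e$ in $F_X$ lies on $p_0$. If $\tau_e^2\neq\tau'^2$, then (P1) and (P2) give $\tau_e=(\tau'^2+\tau^2)/2\tau'$, contradicting the choice of $\mu$. So $e$ has the label $\mu$, and the triple $(\bar\mu,\mu,\mu)$ has a leading coefficient $\alpha'\ne\alpha$.

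Thus $F_X$ differs from its form in (R2) by $\epsilon P_XX^2$, where $\epsilon=2(\alpha'-\alpha)\tau'\ne0$. The points $(1,0,-1,0)$ and $(0,1,0,-1)$ give
$$(\tau'\pm\tau)(R-\alpha P_X-\alpha P_Z)=\epsilon P_X .$$
Hence $P_X=0$. Now (5) gives $R=\alpha P_Y=\alpha P_Z=\alpha(P_Y+P_Z)$, so $\rho(h)\rho(h')=0$.

Next take $a$ in the span of $\rho(V_\mu)E$, and consider $(a,\bar a,h,\bar h)$. By (6) and (P1), only the intermediate labels $\mu,\bar\mu$ can occur in $F_X$. They contribute nothing, since $\rho(V_\mu)a=0$. By (R2), $|\rho(h)^*a|=|\rho(h)a|=0$. Thus $\rho(h)^*\rho(h)=0$, a contradiction. ∎

**Lemma 3.** *Suppose that $F_Y=F_Z=0$, $P_X\ne0$, and $F_X$ has a single intermediate label $e$. If the triples $(a_1,a_2,e)$ and $(\bar e,a_3,a_4)$ are proper, their parabolas coincide.*

*Proof.* Both parabolas pass through $e$, so it suffices to show that $\alpha=\alpha'$. Equation (3) is $P_XX(\ell-\ell')=R\Omega$, where
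$$\ell=\alpha[(\tau_1-\tau_e)k_1+(\tau_2-\tau_e)k_2],\qquad\ell'=\alpha'[(\tau_3+\tau_e)k_3+(\tau_4+\tau_e)k_4].$$
If $R\ne0$, then $\tau_2=-\tau_1\ne0$ and $\tau_4=-\tau_3\neq0$. The coefficients of $k_1-k_2$ and $k_3-k_4$ give $\alpha=\alpha'$.

If $R=0$, then $\tau_1=\tau_2$, $\tau_3=\tau_4$, and $\beta:=\alpha(\tau_1-\tau_e)=-\alpha'(\tau_3+\tau_e)\ne0$. The two parabolas give $3s_e=-\beta(3\tau_e+\tau_1)=-\beta(3\tau_e-\tau_3)$. So $\tau_3=-\tau_1$, and again $\alpha=\alpha'$. ∎

For a parabola $p$, let $V^p$ be spanned by the $\bar\lambda_3$-components of $V_{\lambda_1}\circ V_{\lambda_2}$, over all proper triples with parabola $p$. Thus $a\perp V^p$ exactly when $C(a,\cdot,\cdot)$ vanishes on all these triples.

**Proposition 4.** *The spaces $V^p$ are mutually orthogonal subalgebras. Moreover $V^p\circ\mathcal O\subset\mathcal O$, and $V^p$ annihilates $(V^p\oplus\mathcal O)^\perp$. Inside $V^p$, every coupled triple satisfies (P2) with the $\sigma$ of $p$, and $D=\alpha(\sum\tau_jk_j)C$ on all triples.*

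*Proof.* In Steps 1–3 we fix an active label $\lambda$. Let $E_0$ be the span of all $\rho(h)E$. By (P2), $V^{p_0}\cap E\subset E_0$.

For $p\ne p_0$ through $\lambda$, at most one triple $(\lambda,\lambda,\mu)$ has parabola $p$, and then $\tau_\mu\ne\pm\tau$. Let $E_p\subset E$ be the span of the $\bar a\circ\bar f$ with $a\in E$ and $f\in V_\mu$. If there is no such triple, put $E_p=0$.

*Step 1: $E_0\perp E_p$.* Take $(a,a',h,f)$ with $a,a'\in E$ and $f\in V_\mu$. Then $P_Y=C(\rho(h)a,a',f)$ and $P_Z=C(a,\rho(h)a',f)$. With $\nu=(\tau-\tau_h)/2\tau$, Lemma 1 gives
$$F_Y+F_Z=-\tfrac32\eta\big[P_Y(k_1+k_3)(k_2+\nu k_3)+P_Z(k_2+k_3)(k_1+\nu k_3)\big].$$
On $X=0$, equation (3) yields
$$\tfrac32\eta(P_Y+P_Z)=2\tau R,\qquad-\tfrac32\eta\nu(P_Y+P_Z)=(\tau_h+\tau_f)R,\qquad(1-\nu)(P_Y-P_Z)=0 .$$
The first two relations give $(\tau+\tau_f)R=0$, so $P_Y+P_Z=0$. If $\tau_h\ne-\tau$, the third gives $P_Y=0$.

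If $\tau_h=-\tau$, we apply the previous case to $\bar h$ and obtain
$$C(\rho(h)\rho(\bar h)a,a',f)=-C(\rho(\bar h)a,\rho(h)a',f)=0 .$$
This suffices, because $\rho(h)\rho(h)^*$ and $\rho(h)$ have the same image.

*Step 2: $E_p\perp E_{p'}$ for $p\ne p'$.* Take $(a,f,\bar a',\bar f')$, where $f,f'$ correspond to $p,p'$. By Step 1 we may assume $a\perp E_0$, and then $F_Y=0$. An intermediate label in $F_Z$ lies on both parabolas, so it is $\lambda$ or $\bar\lambda$. By (P2), this forces either $p'=p_0$ or $\tau_f=\tau_{f'}=0$, and the latter gives $p=p'$. So $F_Z=0$, and Lemma 3 gives $P_X=0$.

*Step 3: $V^p\cap E\subset E_p$.* Let $a\in E$ be orthogonal to $E_p$. Suppose that $C(a,b,f)\ne0$ for a proper triple with parabola $p$. Then $\tau_b,\tau_f\neq\pm\tau$, and we may assume $\tau_f\ne0$. Also $\tau_b+\tau_f\ne0$, by Lemma 2 applied to the label of $f$. Put $y=a\circ b\ne0$, which has the label of $\bar f$.

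For $(a,\bar a,y,\bar y)$ we have $F_X=0$. Indeed, by (6) and Lemma 2 an intermediate label would have $\tau_e=0$ and $s=4s_e=s_y$. This is impossible for two labels of $p$ with different $\tau^2$. By (R2), $|a\circ y|=|\bar a\circ y|$. The latter is nonzero, since $\langle\bar a\circ y,\bar b\rangle=|y|^2$.

Choose $c$ with $C(a,y,c)\ne0$. By (P2),
$$(\tau+\tau_b)(\tau+\tau_f)=(\tau-\tau_f)(\tau+\tau_c).$$
Consequently $\tau_c$ differs from $\tau_b$, $-\tau_b$ and $\tau_f$.

Now consider $(a,a,b,c)$. An intermediate label in $F_X$ lies on $p$, by (P1). It is not $\bar\lambda$, since $\tau_c\neq\tau_f$, and it contributes nothing otherwise, since $a\perp E_p$. So (R2) gives $0=P_X=P_Y=C(a,y,c)$, a contradiction.

Steps 1–3 prove orthogonality at the active labels. Hence an active vector of $V^p$ enters only degenerate triples and proper triples with parabola $p$.

*Step 4: the other labels.* Let $(b,c,e)$ and $(\bar e,y,z)$ be proper triples with parabolas $p\ne p'$, where $e$ is not active. We may take $b\in V^p$ and $y\in V^{p'}$ active. Then $b\circ y=0$. By (P1) and (P3), the label of $z$ is not on $p$, so $b\circ z=0$.

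For $(b,c,y,z)$ the intermediate label in $F_X$ is $e$ or $\bar e$. If these differ, then $s_e=0$ and $\sigma>0$, and (P2) selects $e$. Lemma 3 gives $P_X=0$, as required.

*Step 5: null triples.* The vectors of $V^p$ with $s=0$ are spanned by products $g=b\circ c$, where $b\in V^p$ is active and $s_c\ne0$. Here $\sigma=3\tau_g^2>0$. Suppose that $C(g,y,z)\ne0$ with $s_y=s_z=0$. For $(b,c,y,z)$ we have
$$F_X=\alpha C(g,y,z)X[(\tau_b+\tau_g)k_1+(\tau_c+\tau_g)k_2].$$
The coefficient of $k_1k_2$ is nonzero, since otherwise (P2) gives $\tau_b=\tau_c=-\tau_g$. On either plane $Y=0$ or $Z=0$, the form $\Omega$ has no $k_1k_2$ term. Hence both $F_Y$ and $F_Z$ are nonzero.

If $y\in\mathcal O$, the intermediate vector of $F_Y$ is in $\mathcal O$. As $s_c\neq0$, this forces $z\in\mathcal O$. The same holds with $y$ and $z$ exchanged.

If neither is in $\mathcal O$, then $b\circ y\ne0$ and $b\circ z\ne0$ show that neither is orthogonal to $V^p$. Both triples in $F_Y$ then have parabola $p$. Adding their angle relations gives $\theta_g+\theta_y+\theta_z\equiv0$. This proves all the statements except the formula for $D$ when all three $\tau_j$ vanish.

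*Step 6.* Let $n\in V^p$ have $\tau_n=0$. Then $n\circ n=0$, by Lemma 1. Let $h$ be the $\tau=0$ component of $b\circ c$, where $b,c\in V^p$ and $\tau_b\tau_c=\sigma\neq0$. Such $h$ span the $\tau=0$ part of $V^p$.

For $(b,c,n,n)$ we have $F_X=-XD(h,n,n)$, and $D(h,n,n)$ is a multiple of $X$. If $\tau_b+\tau_c=0$, evaluate (3) at $(1,1,-1,-1)$. Otherwise $F_Y=F_Z=0$ by (P2), and (R1) applies. In both cases $D(h,n,n)=0$.

Thus on the $\tau=0$ part of $V^p$, the symbol $D$ is antisymmetric in the three vectors, and hence in $k_1,k_2,k_3$. Being linear in $k$, it vanishes. ∎

## 5. The algebra of the dispersive modes

From now on the system is irreducible and nonlinear, and $S\ne0$.

We first show that a proper triple exists. Otherwise, let $a$ be active and put $M=m_a|_{\mathcal O}$. Applying (R2) to $(a,a,n,n')$ and $(a,\bar a,n,\bar n)$, with $n,n'\in\mathcal O$, shows that $M^2=0$ and that $M$ is normal. So $M=0$. The image of $S$ is then a nonzero ideal annihilated by the product, a contradiction.

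Let $W$ be a minimal nonzero ideal of one of the algebras $V^p$. Scale $G$ so that $\alpha=1$. On $W$ define
$$\Gamma(a_1,a_2;a_3,a_4)=R-P_Y-P_Z=\langle\Gamma_{a_3a_4}a_1,a_2\rangle .$$
This form is symmetric in each pair and under exchange of the pairs. By (5), it vanishes unless $\tau_1+\tau_2=\tau_3+\tau_4=0$. In particular $\Gamma_{vw}$ commutes with $T$. By construction,
$$P_X-\Gamma(a_1,a_2;a_3,a_4)\quad\text{is totally symmetric.} \tag{10}$$
Equation (4) for $(a,b,u,u,u)$ says that $m_u$ commutes with $2m_u^2+\Gamma_{uu}$. Polarization gives
$$[m_u,\Gamma_{vw}]+[m_v,\Gamma_{uw}]+[m_w,\Gamma_{uv}]=0. \tag{11}$$

**Proposition 5.** *The system on $W$ is equivalent to a member of family A with $I=\emptyset$, or to the member of family B with $d=0$.*

### 5.1. No coupled triple in $W$ has $\tau_1+\tau_2=0$

Let $v,w$ have $\tau_v=-\tau_w=\tau$ and $s\ne0$. We claim that $\Gamma_{vw}$ commutes with every $m_u$. For a coupled triple $(a_1,a_2,a_3)$, let $g_j$ be the value of $C$ with $\Gamma_{vw}$ applied to $a_j$. We must show that $g_1=g_2=g_3$.

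By (11), $g_1=g_2$ if $\tau_3\ne\pm\tau$. This settles the claim unless two of the $\tau_j$ lie in $\{\pm\tau\}$. In that case we may assume $\tau_1=\tau_2=\tau\ne0$ and $\tau_3\ne\pm\tau$. The expression
$$g_1-g_3=\langle[m_{a_2},\Gamma_{vw}]a_1,a_3\rangle$$
is symmetric in $a_1,a_2$, because $g_1=g_2$. It is antisymmetric in $v,a_2$, by (11). A tensor with these two symmetries vanishes, which proves the claim.

The real and imaginary parts of $\Gamma_{vw}$ are symmetric, and their eigenspaces are ideals. Hence $\Gamma_{vw}$ is scalar. By the exchange symmetry, $\Gamma_{vw}=\gamma\langle v,w\rangle$ with one constant $\gamma$.

If $s_v=s_w=0$, the exchange symmetry gives the same formula on the image of $S$. It extends to the products $b\circ c$ of such vectors, since $\Gamma_{vw}$ commutes with $m_b$ by (11). So it holds on all of $W$.

Since $a\circ\bar a=0$, (10) gives
$$|a\circ b|^2=-\gamma|a|^2|b|^2\qquad\text{whenever }\tau_a+\tau_b\ne0 .$$
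Thus $\gamma<0$, and all these products are nonzero.

In particular, the spectrum of $T$ on $W$ is invariant under $\tau\mapsto(\tau^2-\sigma)/2\tau$. For $\sigma\le0$, this map has an infinite orbit unless $\tau^2=-\sigma$, and that value would give a triple $(\tau,\tau,-\tau)$. So $\sigma>0$, and we rescale to $\sigma=1$. By (P2), the angles $\theta$ together with $0$ form a finite subgroup of $\mathbb R/\pi\mathbb Z$. Let $N$ be its order. A proper triple exists only if $N\ge4$.

Rescale the product so that $\gamma=-1/N$, and adjoin a unit by
$$a*b=a\circ b+N^{-1}\langle a,b\rangle\mathbf 1 .$$
By (10), this algebra is associative. It is $\mathbb Z_N$-graded, its component of degree zero is $\mathbb C\mathbf 1$, and every nonzero homogeneous element is invertible. Each component is therefore one-dimensional. A generator with $\varepsilon_1^N=\mathbf 1$ satisfies $\bar\varepsilon_1=\varepsilon_1^{-1}$. Its powers $\varepsilon_j$ identify $W$ with the space of Section 3.1.

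### 5.2. Some coupled triple in $W$ has $\tau_1+\tau_2=0$

Now $\sigma=-\tau^2<0$, where $\tau=\tau_1$. Let $E$ and $W_0$ be the eigenspaces of $T$ in $W$ for $\tau$ and $0$. By (P2) and Lemma 2,
$$E\circ(E\oplus W_0)\subset E,\qquad E\circ\bar E\subset E\oplus\bar E\oplus W_0,\qquad W_0\circ W_0=0 .$$
By (R2), the operators $\rho(h)$ with $h\in E\oplus W_0$ commute on $E$. In particular $E$ is associative. For $v\in E$, (10) and (11) give
$$\Gamma(v,\bar v;v,\bar v)=|v\circ\bar v|^2-|v\circ v|^2,\qquad[m_v,\Gamma_{v\bar v}]=0. \tag{12}$$

Suppose that $\rho(W_0)\ne0$. Choose a common unit eigenvector $v$ that is not annihilated by $\rho(W_0)$. The $W_0$-component $n$ of $v\circ\bar v$ is real and nonzero, and $n\circ v=|n|^2v$. Apply the commutator in (12) to $n$ and pair with $\bar v$. This gives
$$|n|^2\,\Gamma(v,\bar v;v,\bar v)=\Gamma(n,n;v,\bar v)=-|n|^4 .$$
But $|v\circ v|=|\langle v\circ\bar v,v\rangle|\le|v\circ\bar v|$, so the left side is nonnegative. Hence $\rho(W_0)=0$, and minimality gives $W=E\oplus\bar E$.

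Write $(a,b)=\langle a,\bar b\rangle$ and $g=\rho(v)^*v$. By (10), on $E$ we have $\Gamma_{v\bar v}=\rho(g)+\rho(g)^*-\rho(v)^*\rho(v)$. Therefore
$$[\rho(v),\rho(g)^*-\rho(v)^*\rho(v)]=0. \tag{13}$$

Suppose that $E$ is nilpotent. Choose $v\ne0$ orthogonal to the annihilator of $E$, with $E\circ v$ contained in the annihilator. Then $g=0$ and $\rho(v)^2=0$. Equation (13) gives $\rho(v)\rho(v)^*\rho(v)=0$, so $\rho(v)=0$, a contradiction.

Hence there is a unit vector $v$ with $a\circ v=(a,f)v$ for all $a\in E$, where $(\cdot,f)$ is a nonzero character. Then $g=f$. Applying (13) to $f$ and pairing with $v$ gives $|f|^2=|(v,f)|^2$. So $f$ is parallel to $v$, and $\mathbb Cv\oplus\mathbb C\bar v$ is an ideal.

After a change of phase and a rescaling, $W$ is spanned by a unit vector $a$ and its conjugate, with
$$Ta=a,\qquad a\circ a=a,\qquad a\circ\bar a=a+\bar a .$$
This is family B with $d=0$, and Proposition 5 is proved. ∎

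## 6. The dispersionless fields

We keep the above normalizations. In the case of Section 5.1 we put $a=\varepsilon_1$. In both cases $a$ is active, with label $(\tau,s)$ and $\eta=s/\tau$.

### 6.1. Coupling to $W$

For $b\in W$ put $M_b=m_b|_{\mathcal O}$. For $n,n'\in\mathcal O$ write
$$D(b,n,n')=k_1\langle K_bn,n'\rangle+(k_2-k_3)\langle K_b'n,n'\rangle .$$
By (2), $\tau_bK_b=s_bM_b$ and $\tau_bK'_b=0$.

Suppose that $\tau+\tau_b\neq0$, $K_b'=0$, and $M_a$ commutes with $M_b$ and $K_b$. Put $c=a\circ b$. For $(a,b,n,n')$, equation (3) becomes the operator identity
$$(k_1-k_2)(k_1K_aM_b-k_2M_aK_b)+X\big[\ell M_c-XK_c-(k_3-k_4)K_c'\big]=R(\tau k_1^2+\tau_bk_2^2), \tag{14}$$
where $\ell=(\tau+\tau_c)k_1+(\tau_b+\tau_c)k_2$.

*Family A.* Put $z=M_a/\cos\theta_1$. We claim that, for $1\le j\le N-1$,
$$M_{\varepsilon_j}=\cos\theta_j\,z^j,\qquad K_{\varepsilon_j}=s_j\sin\theta_j\,z^j,\qquad K'_{\varepsilon_j}=0 .$$
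This holds for $j=1$. Assume it for some $j\le N-2$ and take $b=\varepsilon_j$. Then (14) gives $K_c'=0$. The claimed values for $j+1$ satisfy (14) with $R=2(\tau_1\tau_j-\frac13)\sin\theta_1\sin\theta_j\,z^{j+1}$, because
$$\ell\cos\theta_{j+1}-Xs_{j+1}\sin\theta_{j+1}=\sin\theta_1\sin\theta_j\big[(\tau_1\tau_j-1)(\tau_1k_1+\tau_jk_2)+\tfrac13(\tau_1+\tau_j)X\big].$$
Any other admissible pair $(M_c,K_c)$ differs from the claimed one by $(\cos\theta_{j+1},s_{j+1}\sin\theta_{j+1})\Delta$ for some operator $\Delta$. The displayed linear form is nonzero, since $\tau_1+\tau_j\neq0$ and $\tau_1^2\ne\frac13$. As $X$ does not divide $\Omega$, we get $\Delta=0$.

Since $\varepsilon_{N-1}=\bar\varepsilon_1$, we obtain $z^{N-1}=-z^*$. Thus $z$ is normal and symmetric, and its eigenspaces are real. Its nonzero eigenvalues have the form $e^{i\pi(2l+1)/N}$. On the corresponding eigenspace $\mathcal N_l$ we have $M_u=\frac12(u_l+u_{l+1})$, as in (7).

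*Family B.* Here $\eta=\frac43$. For $b=a$, (14) gives $M_a^2=\frac12M_a$. Equation (3) for $(a,\bar a,n,n')$ at $(1,1,-1,-1)$ gives $M_a=M_a^*$. So $M_a$ is real and symmetric, with eigenvalues $0$ and $\frac12$. The eigenspace for $\frac12$ is the space of the field $n$ in (9), and we denote it by $\mathcal N_0$.

In both cases put $\mathcal N=\bigoplus\mathcal N_l$. The algebra $W$ annihilates $(W\oplus\mathcal N)^\perp$.

### 6.2. Absence of further couplings

We show that $C(n,y,y')=0$ for $n\in\mathcal N_l$ and $y,y'\perp W$. Write $a\circ n=\mu n$, so that $\mu\ne0$, and apply (3) to $(a,n,y,y')$. We may assume that each of $y,y'$ lies in one of the eigenspaces forming $\mathcal N$, or is orthogonal to $\mathcal N$.

*(i) Both $y$ and $y'$ are orthogonal to $\mathcal N$.* By (R1), $\eta k_1C=D$. The right side depends only on $k_3,k_4$, so $C=0$.

*(ii) $y\in\mathcal N$ and $\tau'=\tau_{y'}\ne0$.* Here $F_Z=0$. On $Y=0$ we get
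$$\mu C\,(k_1+k_2)\big(\eta k_1+(s_{y'}/\tau')k_2\big)=R(\tau k_1^2+\tau'k_2^2).$$
If $C\ne0$, this forces $\tau'=-\tau$. The same argument with $\bar a$ gives $\tau'=\tau$, so $C=0$.

*(iii) All three vectors have $\tau=0$.* Let $\mu_1=\mu,\mu_2,\mu_3$ be their eigenvalues under $m_a$, let $k_1,k_2,k_3$ be their wave numbers, and let $k=-\sum k_i$ be that of $a$. Write $D=\sum b_ik_i$ with $\sum b_i=0$. Then (3) reads
$$\sum_i\mu_i(k+k_i)\Big(\eta kC-\sum_jb_jk_j-b_ik\Big)=R\tau k^2. \tag{15}$$
If the $\mu_i$ are not all equal, setting $k=0$ gives $D=0$, and then $C=0$. If they are all equal, the left side is $\mu k(2\eta kC-3\sum b_jk_j)$, so again $D=0$.

It remains to show that $C_n=C(n,n,n)$ vanishes for $n\in\mathcal N_l$. Put $b=a\circ a$. Equations (3) and (14) give
$$\tau_yR(y,n,n,n)=2K_yC_n\quad(y\in W),\qquad R(a,a,n,n')=2\eta\mu^2\langle n,n'\rangle/\tau .$$
Also $R(a,a,y,n)=0$ for $y\in W$, by (R1). Equating $\Sigma_1$ and $\Sigma_3$ in (4) for $(a,a,n,n,n)$ gives
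$$R(b,n,n,n)+\mu R(a,n,n,n)=2R(a,a,n\circ n,n).$$
Hence $C_n\,(K_b-\tau_b\eta\mu^2/\tau)=0$. In both families
$$K_b=2s_b\mu^2/\tau,\qquad 2s_b=\eta(3\tau_b-\tau),\qquad2\tau_b-\tau=-\sigma/\tau .$$
So the bracket equals $-\sigma\eta\mu^2/\tau^2\neq0$, and $C_n=0$.

Thus $W\oplus\mathcal N$ is an ideal, and it equals $V$. The Hamiltonian is therefore (9) or (7), with $I=\{l:\mathcal N_l\neq0\}$.

### 6.3. Adjacent nodes

Suppose that $n\in\mathcal N_{l-1}$ and $n'\in\mathcal N_l$ are real unit vectors. Put $\xi=n\circ n$ and $\xi'=n'\circ n'$. Modulo $(1,\dots,1)$, these are $\frac12(\delta_{l-1}+\delta_l)$ and $\frac12(\delta_l+\delta_{l+1})$, where the $\delta_j$ are the coordinate vectors. Equation (4) for $(b,n,n,n',n')$ gives
$$R(\xi,b,n',n')=R(n,n,n',n')\,\langle\xi+2\xi',b\rangle\qquad(b\in W).$$

The vector $\xi$ has no component with $\tau=0$. So the left side is determined by (3) and the values of $C$ and $D$ found above. It therefore coincides with its value for (8) with $I=\{l\}$.

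It follows that the Hessian of $\frac23(u_l^2+u_lu_{l+1}+u_{l+1}^2)-|u|^2/N$ maps $\xi$ to a multiple of $\xi+2\xi'$. Modulo $(1,\dots,1)$, the image is
$$\tfrac13(2\delta_l+\delta_{l+1})-\tfrac2N(\xi+2\xi').$$
So $2\delta_l+\delta_{l+1}$ would be proportional to $\delta_{l-1}+3\delta_l+2\delta_{l+1}$ modulo $(1,\dots,1)$. This is false for $N\ge4$. Hence $I$ has no consecutive elements.

### 6.4. Uniqueness of $G$

The space $W$ is the subalgebra generated by the image of $\Theta$, and $\sigma$ is read off from any coupled triple in it. So $H$ determines $S$ up to a factor. It remains to show that a conserved $G$ with $S=0$ vanishes.

By (2), $D$ is then supported on $\ker T$. This kernel is $\mathcal N$, together with $h=\varepsilon_{N/2}$ in family A with $N$ even. Write $h=b\circ c$ with $b,c\in W$ having nonzero $\tau$. Applying (R1) to $(b,c,y,y')$, with $y,y'\in\ker T$, gives $D(h,y,y')=0$. Equation (15) gives $D=0$ on $\mathcal N$. By (3), $R$ is supported on $\ker T$.

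Take $y_1,\dots,y_4$, each equal to $h$ or lying in some $\mathcal N_l$. Let $\mu_i$ be the eigenvalue of $m_a$ on $y_i$, with $\mu_i=0$ for $h$. Equation (4) for $(a,y_1,\dots,y_4)$ gives $\mu_iR=(\sum_j\mu_j)R$ for every $i$. So $R=0$ unless all $y_i=h$. Finally, (4) for $(b,c,h,h,h)$ gives $R(h,h,h,h)=0$. Together with Theorem 1, this proves Theorem 2. ∎

## 7. Examples

Let $r=3$ and $I=\emptyset$, and put $u=-i\sum q_j\varepsilon_j$. The flow of (8) is
$$\begin{aligned}q_{1,t'}&=-\tfrac23\big(q_{1,xx}+3q_{2,x}q_3+3q_1q_2^2+2q_3^3\big)_x,\\ q_{2,t'}&=-\tfrac13\big(-q_{2,xx}+3(q_1^2-q_3^2)_x+12q_1q_2q_3-2q_2^3\big)_x,\end{aligned}$$
with $q_3=-q_1^*$ and $q_2=-q_2^*$. This is the $A_3^{(1)}$ system of [5] under its involution b). The coefficient of $q_3^3$ agrees with the Hamiltonian given there.

Now let $r=3$ and $I=\{1,3\}$, and put $\psi=u_1+u_2$. Then
$$H=\frac12\int\psi(\kappa_1-\kappa_3)\,dx,\qquad G=\frac1{24}\int\big(8\psi_x^2-\psi^4+6\psi^2(\kappa_1+\kappa_3)+\kappa_1^2-6\kappa_1\kappa_3+\kappa_3^2\big)dx .$$
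Put $f_1=(3\psi^2+\kappa_1-3\kappa_3)/12$ and $f_3=(3\psi^2+\kappa_3-3\kappa_1)/12$. The mKdV-type system has $3+d_1+d_3$ components:
$$\psi_{t'}=\big(-\tfrac23\psi_{xx}-\tfrac16\psi^3+\tfrac12\psi(\kappa_1+\kappa_3)\big)_x,\qquad\phi_{l,t'}=(2f_l\phi_l-\sqrt2f_{l,x})_x,\qquad n_{l,t'}=(2f_ln_l)_x .$$

## 8. Discussion and conclusions

We have extended the $A_r^{(1)}$ equations of [5] to the family (7), (8), and we have shown that only the series (9) has to be added to obtain a complete list. For irreducible nonlinear systems (1), one dispersive conservation law of weight four therefore implies infinitely many. The $\mathbb Z_{r+1}$ grading of the dispersive modes, which is imposed in [5] through the Coxeter reduction, follows here from that single conservation law.

The theorem has two limits. First, the proof uses the positivity of the metric, so it does not classify complex systems or systems with an indefinite metric. Second, it concerns integrals of weight four. The $A_2^{(1)}$ system has no such integral and is absent from the list. We have not classified the systems whose first higher integral has weight five or more.
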